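# Outage Capacity of Large Time-Invariant MIMO Interference Channels with Imperfect Channel State Information

Claude

*Autonomous unpublished manuscript*

**Abstract**— In this paper, the largest rates that any coding scheme can support under an outage constraint are studied for the $K$-user multiple-input multiple-output (MIMO) interference channel whose channel state information (CSI) error is Gaussian and stays fixed during the whole transmission. First, an outer bound on the outage capacity region is derived for arbitrary antenna numbers and arbitrary codes. Existing converses for imperfect CSI that rely on aligned image sets require a time-varying error and do not apply to this model. Second, a robust signal design is given that meets the bound up to a total of $O(\sqrt K)$ degrees of freedom (DoF) over all users. In particular, $M\times N$ links with error variance $\mathrm{SNR}^{-\alpha}$, $0\le\alpha\le1$, have $\alpha K\frac{MN}{M+N}+O(\sqrt K)$ sum DoF at every fixed outage level in $(0,1)$. Thus, any fixed error variance destroys the linear growth promised by interference alignment. The optimal tradeoff between DoF and exponentially small outage probability is also determined for large $K$.

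## I. Introduction

With perfect CSI, the number of DoF of an interference channel grows linearly with the number of users. Interference alignment (IA) achieves $K/2$ DoF with single antennas, both for time-varying channels [2] and for almost all constant channels [3]. With $M$ transmit and $N$ receive antennas per user, the corresponding value for large $K$ is $K\frac{MN}{M+N}$ [4], [5]. In practice only a channel estimate is available, and the estimation error leaves residual interference that the design did not align.

Park, Sung, Kim and Poor [1] studied this effect in a time-invariant MIMO interference channel with Gaussian CSI error. They computed the outage probability of given linear beams. They also showed that, below a rate threshold, it decays exponentially in the channel $K$ factor, which is proportional to the inverse error variance. This leaves open whether the loss is fundamental. A time-invariant error consists of finitely many unknown numbers, whereas the codewords can be arbitrarily long. The receivers can learn these numbers, and a structured code might align the residual interference for most of their values at once. This is indeed possible when the unknown channel takes finitely many generic values [12].

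In this paper, we show that it is impossible for Gaussian errors, and we determine the outage capacity of large networks to leading order. Let $P$ be the signal-to-noise ratio (SNR) and let the error variance be $\sigma^2=P^{-\alpha}$, $0\le\alpha\le1$. For almost every channel estimate and every fixed outage level $\epsilon\in(0,1)$, we prove that

$$\alpha K\frac{MN}{M+N}\;\le\;\text{sum DoF}\;\le\;\alpha K\frac{MN}{M+N}+c\sqrt K,\tag{1}$$

where $c$ depends only on $M$, $N$ and $\epsilon$. More generally, we determine the whole DoF region for unequal antenna numbers up to a total error of $c\sqrt K$, and we allow $\epsilon$ to vanish with $P$. The conclusion is that *a large network behaves like one with perfect CSI whose SNR is the smaller of $P$ and $1/(\sigma^2\ln(e/\epsilon))$.* We also bound the sum rate at finite SNR for every channel estimate. The exact DoF for a fixed $K$ are not determined here, and the outer bounds are informative only when $K$ is large.

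### A. Related work

It is known that IA retains part or all of its DoF when the CSI error decreases suitably with the SNR [6]–[8]. Our inner bound uses the same principle. It combines monomial constellations [2], [3], [5] with digit expansions as in [18], and we give a complete proof for complex channels with unequal antenna numbers. The main contribution of this paper is the converse.

The closest earlier converse is due to Davoodi and Jafar [10], who proved the DoF collapse conjectured in [9] by bounding aligned image sets. They assume that the joint density of $n$ successive channel values is at most $f_{\max}^n$. A time-invariant error has no such density. The distinction is not merely technical, since coherence time can change the DoF of interference networks [11]. For constant channels, converses are known when the receivers are statistically equivalent [13] and when the gains are rational [14]. To our knowledge, for a generic estimate with a time-invariant error, no bound sublinear in $K$ was available even for fixed $\sigma^2$.

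Our converse gives the receivers a number of fictitious random measurements of the interfering codewords. The step showing that such side information removes correlation is a form of the pinning lemma [15], [16], and is related to wringing [17]. The grouping of users into blocks with equally many transmit and receive antennas is taken from [4], [5]. We combine these ideas with the rotation invariance of the Gaussian error to replace the interference at all receivers by noise of one common type.

### B. Notation and organization

For a matrix $H$, we write $H^H$, $\|H\|$ and $\|H\|_F$ for its Hermitian transpose, operator norm and Frobenius norm. A *standard Gaussian* matrix has independent $\mathcal{CN}(0,1)$ entries. The base of $\log$ is 2, $x^+=\max\{x,0\}$, and $\mathrm{dist}$ is the $\ell_1$ distance. For sets $A,B$ of users, $X_A$ stacks the inputs in $A$, $H_{BA}$ is the channel from the transmitters in $A$ to the receivers in $B$, and $\rho(A)=\sum_{k\in A}\rho_k$. The sums $M(A)$ and $N(A)$ are defined similarly.

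Section II formulates the problem, and Section III derives the outer bounds. Section IV gives the signal design and the resulting DoF characterization. Section V concludes the paper.

## II. System Model and Problem Formulation

There are $K\ge2$ users. Transmitter $k$ has $M_k\le m$ antennas and receiver $k$ has $N_k\le m$ antennas. Over $n$ channel uses, receiver $k$ observes

$$Y_k=\sum_{j=1}^K(\hat H_{kj}+\sigma W_{kj})X_j+Z_k,\tag{2}$$

where $X_j\in\mathbb C^{M_j\times n}$ satisfies $\|X_j\|_F^2\le nP$. The matrices $W_{kj}$ and $Z_k$ are independent and standard Gaussian, and we assume $P\ge1$ and $0<\sigma\le1$. The error $W_k=(W_{k1},\dots,W_{kK})$ is drawn once for the entire block. All nodes know $\hat H$ and $\sigma$, and the transmitters know nothing else about the channel. We allow receiver $k$ to know $W_k$, which strengthens the converse. The scheme in Section IV does not use this knowledge.

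The messages are independent and uniform. A rate tuple $R=(R_1,\dots,R_K)$ is *$\epsilon$-achievable* if, for every $\delta>0$ and all large $n$, there is a code with these rates such that

$$\Pr\{p_k(W_k)>\delta\}\le\epsilon\quad\text{for each }k,$$

where $p_k(w)$ is the error probability of user $k$ given $W_k=w$. The set of such tuples is the outage capacity region $\mathcal C_\epsilon$. We will describe it in terms of

$$\lambda=\left(\log\min\left\{P,\ \frac1{\sigma^2\ln(e/\epsilon)}\right\}\right)^+\tag{3}$$

and the polytope

$$\mathcal D=\left\{d\in\mathbb R_+^K:\ \frac{d_j}{M_j}+\frac{d_k}{N_k}\le1\ \text{ for all } j,k,\text{ including } j=k\right\}.\tag{4}$$

Let $L=\mathrm{lcm}(1,\dots,m)$. A *transmit block* is a set $A$ of users with $M(A)=L$, and a *receive block* is a set $B$ with $N(B)=L$. We call $\hat H$ *regular* if $\hat H_{BA}$ is invertible for every disjoint pair of such blocks. Almost every $\hat H$ is regular.

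## III. The Outer Bound on the Outage Capacity Region

In this section, we first develop four information inequalities. We then derive the outer bound and examine the sum rate at finite SNR.

All mutual informations and differential entropies are divided by $n$. They are computed for fixed values of the random coefficient matrices that occur in the observations. We write $\mathsf i(\cdot\,;\cdot)$ for the resulting function of the coefficients, and $I(\cdot\,;\cdot)$ and $h(\cdot)$ for averages over the coefficients.

Let $R\in\mathcal C_\epsilon$ and $\rho_k=((1-\delta)R_k-1/n)^+$. By Fano's inequality, for any $0<p\le1-\epsilon$,

$$\Pr\{\mathsf i(X_k;Y_k)\ge\rho_k\}\ge p\quad\text{for each }k.\tag{5}$$

Our bounds on $\rho$ will not depend on $n$ or $\delta$, so they will also hold for $R$.

Set $h_0=\max\{1,\max_{k,j}\|\hat H_{kj}\|\}$ and

$$\Phi=\log(1+3h_0^2KP).$$

Consider a row $(\hat h+\sigma'w)X_S+z$, where $\hat h$ is zero or part of a row of $\hat H$, $\sigma'\le1$, $w$ is standard Gaussian, and $z$ is white Gaussian noise of variance at least $3/4$. Since the inputs are independent, the signal variance averaged over time and $w$ is at most $K(h_0^2+1)P$. By the Gaussian capacity bound and Jensen's inequality, $a$ such rows with independent noises carry information at most $a\Phi$ about the inputs. In particular, (5) gives

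$$\rho_k\le m\Phi/p.\tag{6}$$

### A. Random probes of the interference

Fix disjoint sets $T$ and $S$ of users. A *probe* of $S$ is a row $\sigma gX_S+z$, where $g$ and $z$ are standard Gaussian row vectors. Different probes have independent $(g,z)$ but share the same $X_S$. If $U$ consists of probes and $\Psi$ has orthonormal rows, then $\Psi U$ again consists of probes.

For a deterministic $a\times M(T)$ matrix $H$, define

$$J_r(H)=I(X_T;\,HX_T+U\mid V_r),$$

where $U$ consists of $a$ probes and $V_r$ of $r$ further probes. Since $V_r$ is independent of $X_T$, we have $J_r(H)=I(X_T;HX_T+U,V_r)$. Hence $J_r(H)$ is nondecreasing in $r$.

We use the following form of the pinning lemma. Let $Q$ be conditionally independent of the probes given $X_S$. The sequence $f(r)=I(Q;V_r)$ is nondecreasing and bounded by $I(Q;X_S)$, and $I(U;Q\mid V_r)=f(r+a)-f(r)$. Therefore

$$\sum_{r\ge0}I(U;Q\mid V_r)\le a\,I(Q;X_S).\tag{7}$$

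**Lemma 1.** If $H$ has $a$ rows and $H^HH\preceq H'^HH'$, then $J_r(H)\le J_{r+a}(H')$.

*Proof:* We can write $H=\Psi H'$ with $\|\Psi\|\le1$. Let $U'$ be the probes added to $H'X_T$, and let $\tilde U$ consist of $a$ further probes. Then

$$\Psi(H'X_T+U')+(I-\Psi\Psi^H)^{1/2}\tilde U=HX_T+U.$$

The matrix $[\Psi,\ (I-\Psi\Psi^H)^{1/2}]$ has orthonormal rows, so $U$ consists of $a$ probes. Apply the data processing inequality with $V_{r+a}=(V_r,\tilde U)$. ∎

**Lemma 2.** If $H$ has $a$ rows and $0<\gamma<1$, then

$$J_r(H)\le a\log(1/\gamma^2)+J_r(\gamma H)+\psi_r,$$

where $\psi_r\ge0$ and $\sum_r\psi_r\le a^2\Phi$.

*Proof:* Let $U$ and $U'$ each consist of $a$ probes, and put $\psi_r=I(U;U'\mid V_r)$. The bound on the sum follows from (7). Define

$$Y'=HX_T+U,\qquad Y''=\gamma Y'+\sqrt{1-\gamma^2}\,U'=\gamma HX_T+U''.$$

Here $U''$ also consists of $a$ probes. We have

$$h(Y''\mid V_r)\ge h(\gamma Y'\mid V_r,U')=h(Y'\mid V_r)-I(Y';U'\mid V_r)-a\log(1/\gamma^2).$$

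Moreover, $I(Y';U'\mid V_r)\le I(X_T,U;U'\mid V_r)=\psi_r$. Subtracting $h(U''\mid V_r)=h(U\mid V_r)$ from both sides proves the claim. ∎

The next lemma shows that signals received at the strength of the CSI error carry little information in total.

**Lemma 3.** Let $T_1,\dots,T_g$ be disjoint, and let $J_r^{(i)}$ be defined with $T=T_i$ and $S=T_{i+1}\cup\dots\cup T_g$. Let $b,t,r$ be integers with $t\ge8b^2$ and $0\le r\le t-2b$. Suppose that each $H_i$ has at most $b$ rows and $b$ columns and satisfies $\|H_i\|^2\le\sigma^2t/2$. Then

$$\sum_{i=1}^gJ_r^{(i)}(H_i)\le2t\Phi.$$

*Proof:* Let $V$ consist of $t$ probes of $T_1\cup\dots\cup T_g$, and let $\sigma\Gamma_i$ be the $t\times M(T_i)$ coefficient matrix of $X_{T_i}$ in $V$. The chain rule gives

$$\sum_i\mathbb E\,J_0^{(i)}(\sigma\Gamma_i)=\sum_iI(X_{T_i};V\mid X_{T_1},\dots,X_{T_{i-1}})\le t\Phi.\tag{8}$$

For fixed $\Gamma_i$, a unitary matrix maps $\Gamma_i$ to $(\Gamma_i^H\Gamma_i)^{1/2}$ followed by zero rows, and it maps probes to probes. Thus

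$$J_0^{(i)}(\sigma\Gamma_i)=J^{(i)}_{t-M(T_i)}\big(\sigma(\Gamma_i^H\Gamma_i)^{1/2}\big).$$

Since $\mathbb E\|\Gamma_i^H\Gamma_i-tI\|_F^2\le b^2t$, we have $\Gamma_i^H\Gamma_i\succeq(t/2)I$ with probability at least $1-4b^2/t\ge1/2$. On this event, Lemma 1 and $r+b\le t-M(T_i)$ give $J_r^{(i)}(H_i)\le J_0^{(i)}(\sigma\Gamma_i)$. The result follows from (8). ∎

We now connect the probes with an actual receiver. The following lemma removes the known part of the interference, which the code may have aligned, and retains a fraction of the unknown part.

**Lemma 4.** Let $k\in T$, let $H$ be deterministic, and let

$$Y=HX_T+(\hat H_{kS}+\sigma W)X_S+Z$$

with $W$ and $Z$ standard Gaussian. Suppose that $\Pr\{\mathsf i(X_k;Y)\ge\rho_k\}\ge q>0$. Then, for $0<\theta\le1/2$ and every $r$,

$$\left(1-\frac{\theta^2}{q^2}\right)\rho_k\le I(X_k;\,\theta^{-1}HX_T+U\mid V_r)+\frac2q\,\pi_{k,r},$$

where $\pi_{k,r}\ge0$ and $\sum_r\pi_{k,r}\le m^2\Phi$.

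*Proof:* Write $(W,Z)=\sqrt{1-\theta^2}\,(W',Z')+\theta\,(G,Z'')$ with independent standard Gaussian matrices. Then $Y=Y'+Q$, where

$$Y'=HX_T+\theta U,\qquad U=\sigma GX_S+Z'',\qquad Q=\hat H_{kS}X_S+\sqrt{1-\theta^2}\,(\sigma W'X_S+Z').$$

The matrix $U$ consists of $N_k$ probes. Since $X_T$ is independent of $(Q,U,V_r)$, for all values of the coefficients we have

$$\begin{aligned}\mathsf i(X_k;Y)&\le\mathsf i(X_k;Y',Q,V_r)\\&=\mathsf i(X_k;Y'\mid V_r)+\mathsf i(X_k;Q\mid Y',V_r)\\&\le\mathsf i(X_k;Y'\mid V_r)+\mathsf i(U;Q\mid V_r).\end{aligned}\tag{9}$$

The last step holds because $(X_k,Y')$ is a function of $(X_T,U)$. Put $\pi_{k,r}=I(U;Q\mid V_r)$. By (7), $\sum_r\pi_{k,r}\le m^2\Phi$.

It remains to account for outage. Let $\mathcal G$ be the event $\{\mathsf i(X_k;Y)\ge\rho_k\}$, which depends only on $W$, and let $f(G)=\Pr\{\mathcal G\mid G\}$. Conditioning on $G$ multiplies the Hermite component of degree $j$ of a function of $W$ by $\theta^j$. Hence

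$$\mathrm{Var}\,f(G)\le\theta^2\,\mathrm{Var}\,\mathbf 1_{\mathcal G}\le\theta^2/4.$$

Since $\mathbb Ef(G)\ge q$, Chebyshev's inequality gives $\Pr\{f(G)<q/2\}\le\theta^2/q^2$.

The variable $\zeta=(\rho_k-\mathsf i(X_k;Y'\mid V_r))^+$ lies in $[0,\rho_k]$ and depends only on $G$ and the coefficients of $V_r$. By (9),

$$\mathbb E[\zeta f(G)]=\mathbb E[\zeta\mathbf 1_{\mathcal G}]\le\pi_{k,r}.$$

Therefore $\rho_k-I(X_k;Y'\mid V_r)\le\mathbb E\zeta\le(2/q)\pi_{k,r}+\rho_k\theta^2/q^2$. ∎

### B. The outer bound for arbitrary antenna numbers

We will bound the rates of pairs of blocks. The following combinatorial fact, proved in Appendix A, converts such bounds into a statement about the whole region.

**Lemma 5.** Let $\lambda_0,\rho_1,\dots,\rho_K\in[0,\Phi']$ and $\Delta\ge0$. Suppose that

$$\sum_{i=1}^g\big(\rho(A_i)+\rho(B_i)-L\lambda_0\big)\le\Delta$$

whenever the transmit blocks $A_i$ and receive blocks $B_i$ are all mutually disjoint. Then $\mathrm{dist}(\rho,\lambda_0\mathcal D)\le(2L+1)\Delta+c_m\Phi'$, where $c_m$ depends only on $m$.

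**Theorem 1.** For every $m$ and $\epsilon_0<1$ there is a constant $c=c(m,\epsilon_0)$ with the following property. For every $K$ and every regular $\hat H$, there is a constant $C$ such that

$$\mathrm{dist}(R,\lambda\mathcal D)\le c\sqrt K\,\log P+C\tag{10}$$

for all $P\ge1$, $0<\sigma\le1$, $0<\epsilon\le\epsilon_0$ and $R\in\mathcal C_\epsilon$.

*Proof:* Let $p=\min\{1-\epsilon_0,1/2\}$ and $\lambda_0=\log\min\{P,\sigma^{-2}\}$. Terms denoted by $O(1)$ may depend on $K$, $m$, $\hat H$ and $p$, but not on $P$, $\sigma$, $\epsilon$, $n$ or the code. Steps 1–3 deduce (10), with $\lambda_0$ in place of $\lambda$, from (5). Step 4 introduces the dependence on $\epsilon$.

*Step 1: Fixing the links inside a pair of blocks.* Take mutually disjoint blocks $A_1,B_1,\dots,A_g,B_g$, and put $T_i=A_i\cup B_i$ and $b=2mL$. Fix $i$, write $A,B,T$ for $A_i,B_i,T_i$, and let $S=T_{i+1}\cup\dots\cup T_g$.

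Give each receiver $k\in T$ the inputs of all users outside $T\cup S$. This preserves (5). Call a value of $W_{kT}$ *good* if, conditioned on it, the event in (5) for this reduced channel has probability at least $q=p/2$. A good value occurs with probability at least $q$. By independence, all $W_{kT}$, $k\in T$, are good with probability at least $q^{2L}$.

Write $H=\hat H+\sigma W$. There is a $\kappa\ge1$, independent of $\sigma$ and of the blocks, such that

$$\|H_{TT}\|\le\kappa,\qquad\|H_{BA}^{-1}\|\le\kappa\tag{11}$$

holds with probability greater than $1-q^{2L}$. For the first inequality this follows from $\sigma\le1$. For the second, consider the probability that the least singular value of $H_{BA}$ is at most $1/\kappa$. It is upper semicontinuous in $\sigma\in[0,1]$ and decreases to zero as $\kappa\to\infty$, where regularity is used at $\sigma=0$. By Dini's theorem, the convergence is uniform.

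We can therefore fix good values of all $W_{kT}$, $k\in T$, for which (11) holds. From now on $H_{TT}$ is deterministic.

*Step 2: Reduction to one receiver.* Apply Lemma 4 with $\theta_A=q/(2\sqrt K)$ to the users in $A$, and with $\theta_B=\theta_A/\kappa^2$ to those in $B$. By (6), the term $\rho_k\theta^2/q^2$ is at most $m\Phi/(pK)$ in both cases. Define the $L\times M(T)$ matrix $F=\theta_B^{-1}H_{BT}$.

Since the inputs in $T$ are independent of each other and of the probes, the mutual information terms of the users in $B$ sum to at most

$$I(X_B;FX_T+U\mid V_r)\le I(X_B;FX_T+U\mid V_{r+b}).$$

After $X_B$ is revealed, the terms of the users in $A$ sum to at most

$$\begin{aligned}I(X_A;\theta_A^{-1}H_{AA}X_A+U\mid V_r)&\le I(X_A;\theta_B^{-1}H_{BA}X_A+U\mid V_{r+b})\\&=I(X_A;FX_T+U\mid X_B,V_{r+b}).\end{aligned}$$

In each expression, $U$ consists of the appropriate number of probes. The inequality follows from Lemma 1. Indeed, $\theta_A^{-1}H_{AA}$ has at most $b$ rows and norm at most $\kappa/\theta_A$, while all singular values of the square matrix $\theta_B^{-1}H_{BA}$ are at least $\kappa/\theta_A$. Adding the two bounds gives

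$$\rho(A)+\rho(B)\le J_{r+b}(F)+\sum_{k\in T}\left(\frac4p\,\pi_{k,r}+\frac{m\Phi}{pK}\right).\tag{12}$$

*Step 3: Summation over the pairs.* We have $\|F\|\le\kappa^3/\theta_A$. Revealing $X_S$ gives $J_{r+b}(F)\le L\log P+O(1)$. Alternatively, Lemma 2 with $\gamma=\sigma\theta_A/\kappa^3$ gives

$$J_{r+b}(F)\le L\log\sigma^{-2}+J_{r+b}(\gamma F)+\psi_{r+b}+O(1),$$

where $\|\gamma F\|\le\sigma$. Substituting the better bound into (12) and restoring the index $i$, we obtain

$$\rho(A_i)+\rho(B_i)-L\lambda_0\le J^{(i)}_{r+b}(\gamma F_i)+\psi^{(i)}_{r+b}+\sum_{k\in T_i}\left(\frac4p\,\pi_{k,r}+\frac{m\Phi}{pK}\right)+O(1).$$

Let $\nu=\lceil\sqrt K\rceil$ and $t=\nu+8b^2+3b$. Sum over $i$ and average over $r=0,\dots,\nu-1$. Lemma 3 bounds the first term, and the summability statements in Lemmas 2 and 4 bound the next two. Thus

$$\sum_i\big(\rho(A_i)+\rho(B_i)-L\lambda_0\big)\le\left[2t+\frac K\nu\left(L^2+\frac{4m^2}p\right)+\frac mp\right]\Phi+O(1).$$

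The bracket is at most $\sqrt K$ times a constant depending only on $m$ and $p$, and $\Phi\le\log P+O(1)$. Lemma 5 with $\Phi'=m\Phi/p$ now yields (10) with $\lambda_0$ in place of $\lambda$.

*Step 4: Small outage probability.* Let $D=Km^2$, which bounds the number of entries of $W_k$, and let $a=\ln(1/\epsilon)/(4D)$. If $a\le1$, then $\lambda_0\le\lambda+\log(4D+1)$.

If $a>1$, use the same code on the channel with error variance $\sigma'^2=\min\{1,a\sigma^2\}$. The relative entropy of the new error law at receiver $k$ with respect to the old one is at most $Da$ nats. By data processing for relative entropy, the outage event has new probability at most

$$\frac{Da+\ln2}{\ln(1/\epsilon)}\le\frac14+\frac{\ln2}4<\frac12.$$

Hence (5) holds for the new channel, and Steps 1–3 apply with $\lambda_0=\log\min\{P,\sigma'^{-2}\}$. Since $\ln(e/\epsilon)\le(4D+1)a$, we again have $\lambda_0\le\lambda+\log(4D+1)$.

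In both cases, every point of $\lambda_0\mathcal D$ is within $O(1)$ of $\lambda\mathcal D$. This proves (10). ∎

### C. The behavior of the sum rate at finite SNR

The constant $C$ in Theorem 1 depends on the network. The next bound has no such term and does not require regularity.

**Theorem 2.** Suppose that $\|\hat H_{kj}\|\le1$ for all $k,j$. For $\epsilon<1$, every $R\in\mathcal C_\epsilon$ satisfies

$$\sum_{k=1}^KR_k\le c\left(\frac1{\sigma^2}+\sqrt K\right)\log(1+3KP),\tag{13}$$

where $c$ depends only on $m$ and $\epsilon$.

*Proof:* Let $p=1-\epsilon$ and $T_k=\{k\}$, $k=1,\dots,K$. As in Step 1 above, $W_{kk}$ is good with probability at least $p/2$. Also, $\Pr\{\|W_{kk}\|_F^2>4m^2/p\}\le p/4$. We can therefore fix a good value with $\|H_{kk}\|\le\kappa=1+2m/\sqrt p$. Lemma 4 with $q=p/2$ and $\theta=p/4$ gives

$$\tfrac34\rho_k\le J_r^{(k)}(H_{kk}/\theta)+\tfrac4p\,\pi_{k,r}.$$

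Let $\nu=\lceil\sqrt K\rceil$, sum over $k$, and average over $0\le r<\nu$. Lemma 3 applies with $b=m$ and $t=\nu+8m^2+2m+\lceil2\kappa^2/(\theta\sigma)^2\rceil$. It yields

$$\frac34\sum_k\rho_k\le\left(2t+\frac{4m^2K}{p\nu}\right)\Phi.$$

Since $h_0=1$, this implies (13). ∎

Thus, at fixed SNR and fixed CSI quality, the average outage rate per user is $O(K^{-1/2}\log K)$. This holds for every estimate satisfying the hypothesis, including those that would permit perfect alignment in the absence of error.

## IV. Outage-Based Robust Signal Design

In this section, we construct signals that attain $\lambda\mathcal D$ to first order. Interference is aligned for the estimate $\hat H$, and the power is limited so that the residual interference is small outside the outage event.

Let $x_1,\dots,x_K$ be positive rational numbers, put $x=\max_kx_k$, and assume that

$$M_kx_k+N_kx<N_k\quad\text{for all }k.\tag{14}$$

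Let $\xi_1,\dots,\xi_E$ be the entries of the cross-link estimates $\hat H_{kj}$, $j\ne k$. For almost every $\hat H$, they are algebraically independent over $\mathbb Q$. Let $\mathcal M_s$ be the set of the $s^E$ monomials in these numbers with all exponents less than $s$. For an integer base $\omega\ge2$, put $q_k=\lceil\omega^{2x_k/s^E}\rceil$ and define

$$\mathcal W_k=\Big\{\sum_{\mu\in\mathcal M_s}a_\mu\mu:\ a_\mu\in\{0,\dots,q_k-1\}\Big\},$$

$$\mathcal U=\Big\{\sum_{\mu\in\mathcal M_{s+1}}a_\mu\mu:\ a_\mu\in\mathbb Z,\ |a_\mu|\le E\max_kq_k\Big\}.$$

The set $\mathcal W_k$ supplies the digits of user $k$. At any receive antenna, the difference of two aggregate interference digits belongs to $\mathcal U$. Counting coefficients gives

$$|\mathcal W_k|\ge\omega^{2x_k},\qquad|\mathcal W_k-\mathcal W_k|\le4^{s^E}\omega^{2x_k},\qquad|\mathcal U|\le(5E)^{(s+1)^E}\omega^{2x(1+1/s)^E}.$$

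By (14), we can choose $y_k\in(x_k,1)$ and $y\in(x,1)$, then $s$, and then $\omega$, all independently of $\hat H$, so that

$$|\mathcal W_k-\mathcal W_k|\le\omega^{2y_k},\qquad|\mathcal U|\le\omega^{2y},\qquad M_ky_k+N_ky<N_k.\tag{15}$$

Given numbers $\varphi_1,\varphi_2,\dots$ in the complex unit disc, define the *value* of a finitely supported digit sequence $w$ by $\langle w\rangle=\sum_{l\ge1}\omega^l\varphi_lw_l$. The following distance property is proved in Appendix B.

**Lemma 6.** For almost every $\hat H$, there are a sequence $(\varphi_l)$ and a constant $c_1>0$ such that, for all $k$,

$$\|\hat H_{kk}u+v\|\ge c_1$$

whenever the entries of $u$ are values of sequences over $\mathcal W_k-\mathcal W_k$, not all of them the zero sequence, and the entries of $v$ are values of sequences over $\mathcal U$.

**Theorem 3.** For almost every $\hat H$, every $d\in\mathcal D$ and every $\delta\in(0,1)$, there is a constant $C$ such that the rates

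$$R_k=\big((1-\delta)d_k\lambda-C\big)^+$$

are $\epsilon$-achievable for all $P\ge1$, $0<\sigma\le1$ and $0<\epsilon<1$. The receivers need only $\hat H$.

*Proof:* Choose rational $x_k$ satisfying (14) and $M_kx_k\ge(1-\delta/2)d_k$. There are only countably many such choices, so Lemma 6 holds for all of them outside one null set.

In each channel use, each antenna of transmitter $k$ sends $A_0\langle w\rangle$ with $w\in\mathcal W_k^\ell$. The resulting vector constellation $\mathcal X_k$ has at least $\omega^{2M_kx_k\ell}$ points, and its entries have modulus at most $A_0C_1\omega^\ell$ for a constant $C_1$. In the absence of noise and CSI error, Lemma 6 shows that received points with different desired symbols are at least $A_0c_1$ apart, whatever the interferers send.

Put $\delta'=\delta/8$. Choose the constant $A_0$ so that the noise vector in one channel use has norm at least $A_0c_1/4$ with probability at most $\delta'$. With $D=Km^2$, we have $\mathbb E\,e^{\|W_k\|_F^2/2}\le2^D$. The Chernoff bound therefore shows that

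$$\|W_k\|_F^2\le2D\ln(e/\epsilon)\tag{16}$$

with probability at least $1-\epsilon$.

Take the largest $\ell$ for which

$$\omega^{2\ell}\le c_2\min\left\{P,\frac1{\sigma^2\ln(e/\epsilon)}\right\}.$$

If no $\ell\ge1$ qualifies, then $\lambda$ is bounded and zero rates suffice. For a sufficiently small constant $c_2$, the power constraint is met, and on the event (16) the contribution of the CSI error has norm at most $A_0c_1/4$ in every channel use.

On this event, nearest-neighbor detection based on $\hat H$ recovers the desired symbol whenever the noise norm is less than $A_0c_1/4$. With probability tending to one, at most $2\delta'n$ symbols are wrong. A greedy construction gives a code over $\mathcal X_k$ with Hamming distance greater than $4\delta'n$ and with at least $2^{-n}|\mathcal X_k|^{(1-4\delta')n}$ codewords. This code corrects those errors, and its rate is at least $(1-\delta/2)M_kx_k\lambda-C\ge(1-\delta)d_k\lambda-C$. ∎

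We now combine the two bounds. The *outage DoF region* is the closure of the set of limit points of $R(P)/\log P$ as $P\to\infty$, with $R(P)\in\mathcal C_\epsilon$.

**Corollary 1.** Let $\sigma^2=P^{-\alpha}$ with $\alpha\ge0$. Let either $\epsilon=\exp(-P^\eta)$ with $\eta>0$, or let $\epsilon\in(0,1)$ be fixed and set $\eta=0$. Put $\beta=\min\{1,(\alpha-\eta)^+\}$. For almost every $\hat H$, the outage DoF region contains $\beta\mathcal D$, and each of its points is within $\ell_1$ distance $c\sqrt K$ of $\beta\mathcal D$. In particular, if $M_k=M$ and $N_k=N$ for all $k$, then

$$\beta K\frac{MN}{M+N}\le\text{sum DoF}\le\beta K\frac{MN}{M+N}+c\sqrt K.$$

*Proof:* We have $\lambda/\log P\to\beta$, so Theorems 1 and 3 give the first statement. In the symmetric case, $\mathcal D$ is the cube $[0,MN/(M+N)]^K$. ∎

Corollary 1 includes (1). It also gives a counterpart, for optimal codes, of the exponential decay found for linear beams in [1]. Suppose that every user of a symmetric network requires $d$ DoF, where $0<d<MN/(M+N)$. Then the outage probability $\exp(-P^\eta)$ is attainable if

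$$\eta<\alpha-d\left(\frac1M+\frac1N\right).$$

If the strict inequality is reversed, it is unattainable by any code for all sufficiently large $K$.

The results also cover worst-case robust design.

**Corollary 2.** Suppose that a code must be reliable for every time-invariant error satisfying $\|H_{kj}-\hat H_{kj}\|_F\le\sigma$ for all $k,j$. Then Theorems 1 and 3 hold with $\lambda=\log\min\{P,\sigma^{-2}\}$ and $c=c(m)$.

*Proof:* By Markov's inequality, such a code has outage probability at most $1/2$ under Gaussian errors of variance $\sigma^2/(2Km^2)$. Conversely, the scheme of Theorem 3 with $\epsilon=1/2$ is reliable for all errors satisfying (16), and these include the given ones. In both directions $\lambda$ changes only by a bounded amount. ∎

**Remark 1.** Theorems 1 and 3 also hold, with different constants $C$, for the Kronecker error model $\sigma\Sigma_r^{1/2}W_{kj}\Sigma_t^{1/2}$ of [1] with fixed positive definite correlation matrices. For the converse, replace $X_j$ by $\Sigma_t^{1/2}X_j$ and $Y_k$ by $\Sigma_r^{-1/2}Y_k$, and then reduce the noise to white noise. This gives (2) with a regular estimate and with $P$ multiplied by a constant. The achievability proof uses only a bound on the norm of the error.

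## V. Conclusion

In this paper, we have studied the outage capacity of time-invariant MIMO interference channels with Gaussian CSI error. For arbitrary bounded antenna numbers, we have determined the outage DoF region up to a total error of $O(\sqrt K)$. In a large network, aligning interference for the estimate and limiting the power according to the channel $K$ factor is optimal to leading order among all codes. Neither long codewords nor perfect receiver CSI can recover the loss.

Two questions remain open. We do not know whether the remainder $O(\sqrt K)$ can be replaced by a constant, and we have not determined the exact outage DoF for a fixed number of users.

## Appendix A: Proof of Lemma 5

Let $u$ minimize over $\mathbb R$ the convex piecewise linear function

$$f(u)=\sum_k(\rho_k-M_ku)^++\sum_k\big(\rho_k-N_k(\lambda_0-u)\big)^+.$$

If $0\le u\le\lambda_0$, the vector with entries $\min\{\rho_k,M_ku,N_k(\lambda_0-u)\}$ belongs to $\lambda_0\mathcal D$ and is within $f(u)$ of $\rho$. Otherwise $f(u)\ge\sum_k\rho_k$, and the zero vector has these properties. It therefore suffices to bound $f(u)$.

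The function $f$ is strictly increasing for $u>\Phi'$ and strictly decreasing for $\lambda_0-u>\Phi'$. Hence both $u$ and $\lambda_0-u$ lie in $[-\Phi',\Phi']$, and each term of $f(u)$ is at most $(m+1)\Phi'$.

Let $\mathcal A$ and $\mathcal B$ index the positive terms in the first and second sums. The left and right derivatives of $f$ at $u$ are nonpositive and nonnegative, respectively. So, by adding users for which the expression in parentheses is exactly zero, one at a time, we can arrange that $|M(\mathcal A)-N(\mathcal B)|\le m$. We then have

$$f(u)=\sum_{k\in\mathcal A}(\rho_k-M_ku)+\sum_{k\in\mathcal B}\big(\rho_k-N_k(\lambda_0-u)\big).\tag{17}$$

For each $j\le m$, divide the users of $\mathcal A$ with $M_k=j$ into transmit blocks of $L/j$ users. The users left over have fewer than $mL$ antennas in total. Divide $\mathcal B$ into receive blocks in the same way. The two numbers of blocks differ by at most $m+1$.

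Take a maximal matching of transmit blocks with receive blocks disjoint from them. A block meets at most $L$ blocks of the other kind, so at most $L+m+1$ blocks of each kind remain unmatched. Thus the terms of (17) outside matched blocks contribute at most $c_m\Phi'$.

A matched pair $(A,B)$ contributes exactly $\rho(A)+\rho(B)-L\lambda_0$. Each user belongs to at most two pairs, so each pair meets at most $2L$ others. By greedy coloring, the pairs split into $2L+1$ families of mutually disjoint blocks. Each family contributes at most $\Delta$, which proves the lemma. ∎

## Appendix B: Proof of Lemma 6

Fix the cross-link estimates, and draw the $\varphi_l$ independently and uniformly from the unit disc. Let $\mathcal S$ be one of the sets $\mathcal W_k-\mathcal W_k$ or $\mathcal U$. By (15), $|\mathcal S|\le\omega^{2z}$, where $z\in(0,1)$ is $y_k$ or $y$. Let $n_{\mathcal S}(\tau)$ count the finitely supported sequences over $\mathcal S$ with $|\langle w\rangle|\le\tau$. Below, $C$ denotes constants that may change from line to line.

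At most $\omega^{2zl}$ sequences have their last nonzero digit in position $l$. For such a sequence, given all multipliers except $\varphi_l$, the value $\langle w\rangle$ is uniform on a disc of radius $\omega^l|w_l|$. Hence, for $\tau\ge1$,

$$\mathbb E\,n_{\mathcal S}(\tau)\le1+\sum_{l\ge1}\omega^{2zl}\min\{1,C\tau^2\omega^{-2l}\}\le C\tau^{2z}.$$

It follows that $\sum_{i\ge1}i^{-2}\omega^{-2zi}n_{\mathcal S}(\omega^i)$ has finite mean. Almost surely, therefore,

$$n_{\mathcal S}(\omega^i)\le Ci^2\omega^{2zi}\quad\text{for all }i\ge1,\tag{18}$$

and every nonzero sequence has a nonzero value. Fix multipliers with these properties.

Let $\hat H_{kk}$ range over a ball of radius $\varrho$. Consider the pairs $(u,v)$ in the lemma with $\omega^{i-1}<\|u\|\le\omega^i$, $i\ge1$. The inequality

$$\|\hat H_{kk}u+v\|\le1\tag{19}$$

requires $\|v\|\le\varrho\omega^i+1$. By (18), at most $Ci^{4m}\omega^{2(M_ky_k+N_ky)i}$ pairs meet this requirement. For each pair, (19) holds on a set of matrices of Lebesgue measure at most $C\omega^{-2N_ki}$. By (15), the sum of these measures over all pairs and all $i$ is finite. In addition, only finitely many pairs have $\|u\|\le1$ and $\|v\|\le\varrho+1$.

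By the Borel–Cantelli lemma, for almost every $\hat H_{kk}$ only finitely many pairs satisfy (19). Since $u\ne0$, each equation $\hat H_{kk}u+v=0$ holds only on a null set. Thus the infimum of $\|\hat H_{kk}u+v\|$ is positive for almost every $\hat H_{kk}$ in the ball. Letting $\varrho\to\infty$ and applying Fubini's theorem to $(\hat H,(\varphi_l))$ completes the proof. ∎
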